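# Well posedness of the nonlinear Schrödinger equation with strong isolated singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semilinear elliptic equations have weak isolated singularities, proportional to the fundamental solution, and strong ones, of size $|x|^{-2/(p-1)}$. The Schrödinger evolution of the former is described by point interactions. We construct the evolution of the latter in every dimension $n\ge2$. In the defocusing case the Cauchy problem is globally well posed in the energy space, with unconditional uniqueness, for every power that admits singularities. This flow is the zero range limit of the NLS equation with an arbitrary binding potential, and its finite energy singular solitons are orbitally stable. In the focusing case there is a sharp threshold $p_*$. Below it the problem is locally well posed, and above it a generic datum has no solution.

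## 1. Introduction

This paper concerns the Cauchy problem
$$
i\partial_t\psi=-\Delta\psi+\sigma|\psi|^{p-1}\psi\quad\text{in }\mathbb R^n\setminus\{0\},\qquad \psi(0)=\psi_0, \tag{1.1}
$$
with $n\ge2$ and $\sigma=\pm1$, for data that are unbounded at the origin. We ask whether the flow carries the singularity.

The stationary problem tells which singularities to expect. Put $m=\frac2{p-1}$ and $\mu=m(m+2-n)$. If $\sigma\mu>0$, then
$$
U(x)=|\mu|^{\frac1{p-1}}|x|^{-m}
$$
is a stationary solution. For $\sigma=1$, isolated singularities are removable when $p\ge\frac n{n-2}$ [3]. For smaller $p$, a positive singular solution behaves either like a multiple of the fundamental solution (a *weak* singularity) or like $U$ (a *strong* one) [25]. For $\sigma=-1$, positive singular solutions are weak if $p<\frac n{n-2}$ [20], and behave like $U$ if $\frac n{n-2}<p<\frac{n+2}{n-2}$ [15]. Accordingly we assume throughout that
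$$
\sigma=1,\ \ 1<p<\tfrac n{n-2},\qquad\text{or}\qquad \sigma=-1,\ \ \tfrac n{n-2}<p<\tfrac{n+2}{n-2}. \tag{1.2}
$$
For $n=2$ this means $\sigma=1$ and any $p>1$.

The time dependent theory was started by Cacciapuoti, Finco and Noja [5]. They propagate weak singularities by replacing $-\Delta$ with a point interaction, for all $p$ if $n=2$ and for $p<3/2$ if $n=3$. Later work treats the planar energy space [11, 12], low regularity solutions for $n=3$ and $p<2$ [14], blow-up [10], and standing waves [1, 13, 16]. All of this concerns weak singularities. Strong singularities have been propagated for the heat equation [24]. For the NLS equation, Sakaguchi and Malomed [23] proposed strongly singular solitons, interpreted them as screened attractive defects, and found them numerically stable. We know of no earlier Cauchy theory for such solutions.

We work with the finite energy functions that behave like $\zeta U$ at the origin, where $|\zeta|=1$. Our results are the following.

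- For $\sigma=1$ the problem is globally well posed in the whole range (1.2) (Theorems 3.1 and 4.1). This includes the planar cubic equation, $1<p<3$ in dimension three, and dimensions $n\ge4$, where there are no point interactions.
- This flow has no free parameter. It is the limit of the NLS equation with potential $\varepsilon^{-2}V(x/\varepsilon)$, for every bounded compactly supported $V$ with a bound state (Theorem 4.2). No resonance condition is needed.
- The singular solitons of finite energy are orbitally stable (Theorem 4.3). This includes the planar quintic solitons of [23].
- For $\sigma=-1$, let
$$p_*=1+\frac4{n-4+2\sqrt{n-1}},$$
the exponent that also occurs in [24]. The problem is locally well posed if $p<p_*$ (Theorem 3.1). If $p>p_*$, a generic datum has no solution on any time interval (Theorem 5.1).

The nonlinearity is not a perturbation here, since $U^{p-1}$ is a multiple of $|x|^{-2}$. The linearized equation has two different inverse square potentials, one acting along the phase $\zeta(t)$ and one across it. That phase is itself an unknown, and a priori it is only Hölder continuous.

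We prove a uniform resolvent bound for the linearized system by a differential inequality of Mourre type [2, 21]. We then compute the mass flux produced by a change of phase, and find a nonzero multiple of a fractional time derivative. This serves as a Lopatinski condition in the sense of Kreiss [18]. With it, Kato's uniqueness argument [17] can be closed. The energy is renormalized by the factorization of Lassoued and Mironescu [19].

Several questions remain. We do not treat $p=p_*$, nor the logarithmic singularities of the focusing equation at $p=\frac n{n-2}$. Moving singularities and the long time behavior of the defocusing flow are also left open.

## 2. Preliminaries

We write $r=|x|$, $B_\rho=\{r<\rho\}$, $\|\cdot\|$ for the $L^2$ norm, and $\|\cdot\|_{a,b}$ for the norm of $L^a(\mathbb R;L^b(\mathbb R^n))$. The real and imaginary parts of $u$ are $u_1,u_2$. A hat denotes the unitary Fourier transform in time, applied to $u_1$ and $u_2$ separately. We fix a radial $\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$, and put $F(z)=\sigma|z|^{p-1}z$.

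### 2.1. The energy space

By (1.2),
$$\nu:=m-\tfrac{n-2}2>0,\qquad U^2r^{n-1}=c\,r^{1-2\nu}.$$
Hence $U/r\notin L^2(B_1)$, while $rU\in L^2(B_1)$ exactly when $\nu<2$. Outside $B_1$ we have $U/r\in L^2$ and $U\in L^{p+1}$.

Let $\dot{\mathcal H}$ be the space with norm $\|w\|_{\dot{\mathcal H}}^2=\|\nabla w\|^2+\|w/r\|^2$, and let $\mathcal H=\dot{\mathcal H}\cap L^2$. The space $C_c^\infty(\mathbb R^n\setminus\{0\})$ is dense in both. The energy space is
$$
\mathcal X=\{\psi=\zeta U+w:\ |\zeta|=1,\ w\in\dot{\mathcal H},\ \psi\in L^2(r>1)\}.
$$
The decomposition is unique, and $\mathcal X$ is complete for the distance $|\zeta-\tilde\zeta|+\|w-\tilde w\|_{\dot{\mathcal H}}+\|\psi-\tilde\psi\|_{L^2(r>1)}$. We put $[\psi]=\|w\|_{\dot{\mathcal H}}+\|\psi\|_{L^2(r>1)}$. Sobolev's inequality gives
$$
\|w\|_{L^{p+1}(B_\rho)}\lesssim\rho^{\kappa}\big(\|\nabla w\|_{L^2(B_\rho)}+\rho^{-1}\|w\|_{L^2(B_\rho)}\big),\qquad \kappa=\tfrac n{p+1}-\tfrac{n-2}2>0. \tag{2.1}
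$$
In particular $\|w\|_{L^{p+1}}\lesssim1+[\psi]$.

With $v=\psi/U$, the renormalized energy is
$$
E(\psi)=\int\tfrac12U^2|\nabla v|^2+\sigma U^{p+1}W(v),\qquad W(v)=\frac{|v|^{p+1}-1}{p+1}-\frac{|v|^2-1}2 .
$$
Its density differs from the usual one by a divergence and a function of $x$. Note that $W(v)\ge c(|v|-1)^2$. For $\nu<2$ we also define the renormalized mass
$$
M(\psi)=\int\big(|\psi|^2-U^2\mathbf 1_{B_1}\big).
$$

Linearizing at $U$ gives $Lw=L_+w_1+iL_-w_2$, where
$$L_-=-\Delta+\mu r^{-2},\qquad L_+=-\Delta+p\mu r^{-2}.$$
Let $\mathfrak q_\pm(f,g)$ be the associated bilinear forms, and $\mathfrak q_\pm(f)=\mathfrak q_\pm(f,\bar f)$. Since $\frac{(n-2)^2}4+\mu=\nu^2$, Hardy's inequality shows that $\mathfrak q_-$ is equivalent to $\|\cdot\|^2_{\dot{\mathcal H}}$. The same holds for $\mathfrak q_+$ under the condition
$$
\nu_+^2:=\nu^2+(p-1)\mu>0. \tag{H}
$$
Condition (H) always holds if $\sigma=1$. If $\sigma=-1$ it is equivalent to $p<p_*$.

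By homogeneity and Taylor's formula, for every $\eta>0$,
$$
E(\zeta(U+w))=\tfrac12\mathfrak q_+(w_1)+\tfrac12\mathfrak q_-(w_2)+\int N(x,w),\qquad |N|\le\eta\frac{|w|^2}{r^2}+C_\eta|w|^{p+1}. \tag{2.2}
$$
If $|\zeta-1|$ is small in terms of $\eta$, we also have
$$
|F'(\zeta U+w)-F'(U)|\le\eta r^{-2}+C_\eta|w|^{p-1}. \tag{2.3}
$$
We say that a sequence *converges outside the origin* if it converges in $L^2(r>\rho)$ for every $\rho>0$.

**Lemma 2.1.** *a) Let $D=\int U^2|\nabla v|^2+U^{p+1}(|v|-1)^2$. A function $\psi=Uv\in L^2(r>1)$ belongs to $\mathcal X$ if and only if $D<\infty$, and then $D\approx\|w\|^2_{\dot{\mathcal H}}$.*

*b) Let $[\psi_k]$ be bounded and $\psi_k\to\psi$ outside the origin. Then $\psi\in\mathcal X$, $\zeta_k\to\zeta$, and $w_k\to w$ weakly in $\dot{\mathcal H}$ and strongly in $L^{p+1}$. If $\nu<2$, then $M(\psi_k)\to M(\psi)$. If (H) holds and $E(\psi_k)\to E(\psi)$, then $\psi_k\to\psi$ in $\mathcal X$.*

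**Proof.** a) Clearly $D\lesssim\|w\|^2_{\dot{\mathcal H}}$. Conversely, the spherical mean $v^\circ$ of $v$ satisfies $\int|\partial_rv^\circ|^2r^{1-2\nu}dr\lesssim D$. So it has a limit $\zeta$ at $r=0$, and Hardy's inequality gives $\int|v^\circ-\zeta|^2r^{-1-2\nu}dr\lesssim D$. With Poincaré's inequality on spheres we obtain $\|U(v-\zeta)\|^2_{\dot{\mathcal H}}\lesssim D$. Then $(|\zeta|-1)U/r\in L^2$, which forces $|\zeta|=1$.

b) The weak limits are identified by uniqueness of the decomposition. Convergence in $L^{p+1}$ follows from (2.1) near the origin and from interpolation elsewhere. For $M$, use $\int_{B_\rho}\big||\psi_k|^2-U^2\big|\lesssim\rho^{2-\nu}$. The bound on $N$ and dominated convergence show that the last term of (2.2) converges. So convergence of $E$ implies convergence of the quadratic part, and under (H) this gives strong convergence. ∎

### 2.2. Solutions and the phase of the singularity

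**Definition 2.2.** A *solution* on an interval $I$ is a function $\psi:I\to\mathcal X$, with $[\psi(t)]$ locally bounded, that satisfies (1.1) in distributions on $I\times(\mathbb R^n\setminus\{0\})$. If $\nu<2$, we also require $M(\psi(t))$ to be constant.

The last condition says that no mass flows through the origin. It is the boundary condition of the problem.

We recall two standard facts. Suppose that $\psi$ solves the equation in $r>\rho/2$ and is bounded in $H^1(r>\rho/2)$. Then $\partial_t\psi$ is bounded in $H^{-1}(r>\rho/2)$, and interpolation gives
$$
\|\psi(t)-\psi(t')\|_{L^2\cap L^{p+1}(r>\rho)}\le C|t-t'|^{\kappa'},\qquad |t-t'|\le 1, \tag{2.4}
$$
for some $\kappa'>0$. We always use this continuous representative. Moreover, for smooth real $b(t,x)$, bounded with its derivatives and vanishing near $x=0$,
$$
\frac d{dt}\int b\,\varrho=\int\partial_tb\,\varrho+2\nabla b\cdot j,\qquad \varrho=|\psi|^2-U^2\mathbf 1_{B_1},\quad j=\operatorname{Im}\bar\psi\nabla\psi. \tag{2.5}
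$$
For a solution with $\nu<2$, conservation of $M$ extends (2.5) to all $b$ that are independent of $x$ near the origin.

**Lemma 2.3.** *Let $I\ni0$ be compact, and let $\psi_k$ satisfy the equation on $I\times\{r>\rho_k\}$, where $\rho_k\to0$. Suppose that, for every $\rho$, the sequence is eventually bounded in $L^\infty(I;H^1(r>\rho))$, and that $\psi_k(0)$ converges outside the origin. Then a subsequence converges in $C(I;L^2\cap L^{p+1}(r>\rho))$ for every $\rho$, and the limit satisfies the equation in $r>0$.*

**Proof.** Identity (2.5) with $b=1-\chi(x/R)$ shows that the mass at infinity is uniformly small. Now use (2.4) and the theorems of Rellich and Ascoli. ∎

**Lemma 2.4.** *Let $\psi$ be a solution with $[\psi]\le A$. If $\nu\ge2$, then $\zeta$ is constant. If $\nu<2$, then $|\zeta(t)-\zeta(t')|\le C_A|t-t'|^{\nu/2}$. Moreover there is a function $Z(t,\rho)$, Lipschitz in $t$ and depending linearly on $\psi(t)$, such that for a.e. $t$*
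$$
\int_0^1\big(|Z-\zeta|^2+\rho^4|\partial_tZ|^2\big)\rho^{-2\nu}\frac{d\rho}\rho\le C_A^2. \tag{2.6}
$$

**Proof.** Take $\theta\in C_c^\infty(\frac12<r<1)$ with $\int U\theta=1$, and put $Z=\rho^{m-n}\int\psi\,\theta(x/\rho)\,dx$. Let $a_\rho(t)$ be the $\dot{\mathcal H}$ norm of $w(t)$ on $\rho/2<r<\rho$. Then $|Z-\zeta|\lesssim\rho^\nu a_\rho$.

The equation reads
$$
i\partial_t\psi=-\Delta w+\mathcal G(\zeta,w),\qquad \mathcal G(\zeta,w)=F(\zeta U+w)-F(\zeta U), \tag{2.7}
$$
and $|\mathcal G|\lesssim r^{-2}|w|+|w|^p$. Sobolev's inequality on the annulus gives, for $\rho\le1$,
$$\rho^2|\partial_tZ|\lesssim\rho^\nu a_\rho+(\rho^\nu a_\rho)^p\le C_A\rho^\nu a_\rho .$$
Since $\int_0^1a_\rho^2\,d\rho/\rho\lesssim A^2$, we get (2.6). We also get
$$|\zeta(t)-\zeta(t')|\le C_A\Big(\rho^\nu+\rho^{\nu-2}\Big|\int_t^{t'}a_\rho\Big|\Big).$$
If $\nu<2$, choose $\rho^2=\min(1,|t-t'|)$. If $\nu\ge2$, let $\rho\to0$ and use dominated convergence. ∎

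For $\gamma\ge1$ we write $\lambda=\gamma+i\tau$ and $|f|_\gamma^2=\int|\lambda|^\nu|\hat f(\tau)|^2d\tau$. Note that $\|f\|_{L^2}\le\gamma^{-\nu/2}|f|_\gamma$.

**Lemma 2.5.** *Let $\nu<2$. Suppose that $a\in L^\infty(\mathbb R)$ satisfies (2.6) in place of $\zeta$, for some $Z$. Then*
$$|af|_\gamma\lesssim\|a\|_{\infty}|f|_\gamma+C_A\|f\|_{L^2}.$$

**Proof.** Let $Q(f,G)$ denote the time integral of the left side of (2.6), with $(f,G)$ in place of $(\zeta,Z)$. We have $|\hat G-\hat f|^2+\rho^4\tau^2|\hat G|^2\gtrsim\min(1,\rho^4\tau^2)|\hat f|^2$. Hence, for every $G$,
$$|f|_\gamma^2\lesssim Q(f,G)+\gamma^\nu\|f\|_{L^2}^2 .$$

Now let $G(\cdot,\rho)$ be a mollification of $f$ at scale $\rho^2$. By Plancherel's theorem $Q(f,G)\lesssim|f|_\gamma^2$. Also $|G|+\rho^2|\partial_tG|$ is bounded by a multiple of the maximal function of $f$. Write
$$ZG-af=(Z-a)G+a(G-f),\qquad \partial_t(ZG)=G\,\partial_tZ+(Z-a)\partial_tG+a\,\partial_tG.$$
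This gives $Q(af,ZG)\lesssim\|a\|_\infty^2|f|^2_\gamma+C_A^2\|f\|_{L^2}^2$. ∎

### 2.3. Evolution operators and space-time estimates

In this subsection we assume (H). For $\operatorname{Re}\lambda>0$, let
$$
\mathcal A(\lambda)(u_1,u_2)=(L_+u_1+\lambda u_2,\ L_-u_2-\lambda u_1),
$$
acting on pairs of complex functions.

**Proposition 2.6.** *The map $\mathcal A(\lambda):\mathcal H^2\to(\mathcal H^*)^2$ is an isomorphism. Its inverse $R(\lambda)$ satisfies $\|r^{-1}R(\lambda)f\|\le C\|rf\|$, with $C$ independent of $\lambda$.*

**Proof.** Let $\mathcal A(\lambda)u=f$, and let $\langle\cdot,\cdot\rangle$ be the Hermitian pairing. Pair the equation with $u$, divide by $\lambda$ and take real parts. The cross terms cancel, so
$$
\cos(\arg\lambda)\,\|u\|^2_{\dot{\mathcal H}}\lesssim|\langle f,u\rangle|. \tag{2.8}
$$
Pairing with $(u_2,-u_1)$ then controls $\|u\|$, and we obtain $\|u\|_{\mathcal H}\le C_\lambda\|f\|_{\mathcal H^*}$. The adjoint of $\mathcal A(\lambda)$ is conjugate to $\mathcal A(\bar\lambda)$ by $\operatorname{diag}(1,-1)$, and obeys the same bounds. So $R(\lambda)$ exists and is holomorphic in $\lambda$.

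Let $f\in C_c^\infty(\mathbb R^n\setminus\{0\})^2$. By scaling,
$$\langle R(s^2\lambda)f,f\rangle=s^{-n-2}\langle R(\lambda)f(\cdot/s),f(\cdot/s)\rangle .$$
Differentiating at $s=1$, with $\Lambda=x\cdot\nabla+\frac{n+2}2$, we get
$$
2\lambda\,\partial_\lambda\langle Rf,f\rangle=-\langle\Lambda f,R^*f\rangle-\langle Rf,\Lambda f\rangle .
$$
An integration by parts gives $\|\Lambda f\|_{\dot{\mathcal H}^*}\lesssim\|rf\|$. Put $G(\alpha)=\langle R(e^{i\alpha})f,f\rangle$. By (2.8),
$$
|G'(\alpha)|\lesssim\|rf\|\,\big(|G(\alpha)|/\cos\alpha\big)^{1/2},\qquad |G(0)|\lesssim\|rf\|^2 .
$$
Since $(\cos\alpha)^{-1/2}$ is integrable on $(-\frac\pi2,\frac\pi2)$, it follows that $|G|\lesssim\|rf\|^2$. Polarization gives the claim for $|\lambda|=1$, and scaling gives it in general. ∎

For $g\in L^2(\mathbb R;\mathcal H^*)$, define $\mathcal Kg$ by $\widehat{\mathcal Kg}=-R(\gamma+i\tau)\hat g$. It solves $i(\partial_t+\gamma)u=Lu+g$. Let $q=\frac{4(p+1)}{n(p-1)}$, so that $q>2$.

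**Proposition 2.7.** *Let $g=g^a+g^b+g^c$, where $g^b$ and $g^c$ are supported in $0\le t\le T\le1$. Uniformly in $\gamma$,*
$$
\|r^{-1}\mathcal Kg\|_{2,2}+\|\mathcal Kg\|_{q,p+1}\lesssim\|rg^a\|_{2,2}+T^{\frac12-\frac1q}\|g^b\|_{2,1+1/p}+\|g^c\|_{2,2}.
$$

**Proof.** We use the perturbation scheme of [4, 22]. Let $\mathcal K_0$ be the analogue of $\mathcal K$ with $L_+$ replaced by $L_-$. For $n\ge2$ and $\mu>-\frac{(n-2)^2}4$, it is proved in [4] that the Friedrichs extension of $L_-$ satisfies
$$\|r^{-1}e^{-itL_-}f\|_{2,2}+\|e^{-itL_-}f\|_{q,p+1}\lesssim\|f\|.$$
By duality and the Christ–Kiselev lemma [8], this gives the retarded estimates whenever the time exponent of the source is smaller than that of the target. The damping $e^{-\gamma|t-s|}$ does not affect them, because it is an average of the functions $e^{i\omega(t-s)}$. The remaining estimate, from $\|rg\|_{2,2}$ to $\|u/r\|_{2,2}$, holds for both $\mathcal K_0$ and $\mathcal K$ by Proposition 2.6 and Plancherel's theorem.

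So the claim holds for $\mathcal K_0$, after Hölder's inequality in time. To conclude, put $Pu=(p-1)\mu r^{-2}u_1$ and use
$$\mathcal K=\mathcal K_0+\mathcal K_0P\mathcal K_0+\mathcal K_0P\mathcal KP\mathcal K_0. \qquad ∎$$

Now let $\nu<2$. We compute the response to a change of $\zeta$. Put $\phi_\lambda=\chi(|\lambda|^{1/2}x)U$ and
$$
h^1_\lambda=(L_+(U-\phi_\lambda),\lambda\phi_\lambda),\qquad h^2_\lambda=(-\lambda\phi_\lambda,L_-(U-\phi_\lambda)),\qquad Y^j_\lambda=R(\lambda)h_\lambda^j-(U-\phi_\lambda)e_j,
$$
where $e_1=(1,0)$ and $e_2=(0,1)$. The linearized mass flux is
$$
\mathfrak F_\lambda(u)=\lambda\int u_1\phi_\lambda-\int u_2L_-\phi_\lambda .
$$
Since $0<\nu<2$, scaling and Proposition 2.6 give
$$
\|rh^j_\lambda\|+\|U-\phi_\lambda\|_{\dot{\mathcal H}}+\|Y^j_\lambda/r\|\lesssim|\lambda|^{\nu/2},\qquad |\mathfrak F_\lambda(u)|\lesssim|\lambda|^{\nu/2}\|u/r\|. \tag{2.9}
$$

**Proposition 2.8.** *There is $c_0>0$ such that $\mathfrak F_\lambda(Y^2_\lambda)=-c_0\lambda^\nu$.*

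**Proof.** The pair $Y=Y^2_\lambda$ is the unique element of $\dot{\mathcal H}^2$ with $Y_1,\,Y_2+U\in L^2(r>1)$ that solves
$$
L_+Y_1+\lambda(Y_2+U)=0,\qquad L_-Y_2=\lambda Y_1 .
$$
So it does not depend on the cut-off. The flux is
$$\Theta(\lambda)=\lambda\int Y_1\phi-\mathfrak q_-(Y_2,\phi-U),\qquad\phi=\phi_\lambda .$$
By the second equation, it is unchanged when an element of $\mathcal H$ is added to $\phi$. Using a fixed cut-off, we see that $\Theta$ is holomorphic. By scaling, $\Theta(s\lambda)=s^\nu\Theta(\lambda)$ for $s>0$. Hence $\Theta(\lambda)=\Theta(1)\lambda^\nu$.

For $\lambda=1$ the pair $Y$ is real and nonzero. Choosing $\phi=Y_2+U$ and using the first equation, we find $\Theta(1)=-\mathfrak q_+(Y_1)-\mathfrak q_-(Y_2)<0$. ∎

## 3. Well posedness

**Theorem 3.1 (Local well posedness in $\mathcal X$).** *Let $n\ge2$. Assume either $\sigma=1$ and $1<p<\frac n{n-2}$, or $\sigma=-1$ and $\frac n{n-2}<p<p_*$. Let $\psi_0\in\mathcal X$.*

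1) *There is a solution on $[-T,T]$. Both $T$ and a bound for $[\psi(t)]$ depend only on a bound for $[\psi_0]$.*
2) *Uniqueness is unconditional: two solutions with the same datum coincide.*
3) *The solution is continuous with values in $\mathcal X$, and $E$ is conserved.*
4) *If $\psi_0^k\to\psi_0$ in $\mathcal X$, then $\psi^k\to\psi$ in $C(I;\mathcal X)$ for every compact interval $I$ on which $\psi$ exists.*
5) *If the maximal time $T^*$ is finite, then $[\psi(t)]\to\infty$ as $t\to T^*$.*

**Remark 3.2.** If $\sigma=-1$, then $m<n-2$. So $|\psi|^p$ is locally integrable and $\rho^{-2}\int_{B_\rho}|\psi|\to0$ as $\rho\to0$. The equation then holds in distributions on all of $\mathbb R^n$, without the Dirac source that accompanies weak singularities.

### 3.1. Local existence

Let $V$ and $\sigma_\sharp-\sigma$ be real, bounded and compactly supported. Let $U_\sharp>0$ solve $-\Delta U_\sharp+VU_\sharp+\sigma_\sharp U_\sharp^p=0$, with
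$$
U_\sharp\approx(1+r)^{-m},\qquad|\nabla U_\sharp|\lesssim(1+r)^{-m-1},\qquad U_\sharp/U\to1\ \text{ as }r\to\infty. \tag{3.1}
$$
One such choice is the following. Take any smooth positive $U_\sharp$ equal to $U$ for $r\ge1$. Put $\sigma_\sharp=K$ on $B_1$ and $\sigma_\sharp=\sigma$ elsewhere, and define $V$ by the equation. If $\sigma=-1$ we use this choice, with $K$ large. If $\sigma=1$ we allow any choice with $\sigma_\sharp\equiv1$.

Put $U_\varepsilon=\varepsilon^{-m}U_\sharp(x/\varepsilon)$ and $\sigma_\varepsilon=\sigma_\sharp(x/\varepsilon)$, and consider
$$
i\partial_t\psi_\varepsilon=-\Delta\psi_\varepsilon+\varepsilon^{-2}V(x/\varepsilon)\psi_\varepsilon+\sigma_\varepsilon|\psi_\varepsilon|^{p-1}\psi_\varepsilon\quad\text{in }\mathbb R^n. \tag{3.2}
$$
This equation is locally well posed in $H^1$. It conserves mass and energy and obeys the blow-up alternative [6, Theorem 4.3.1].

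Write $\psi_\varepsilon=U_\varepsilon v$ and $y=|\psi_\varepsilon|-U_\varepsilon$, and put
$$
e_\varepsilon=\tfrac12U_\varepsilon^2|\nabla v|^2+\sigma_\varepsilon U_\varepsilon^{p+1}W(v),\qquad d_\varepsilon=U_\varepsilon^2|\nabla v|^2+U_\varepsilon^{p+1}(|v|-1)^2 .
$$
An integration by parts shows that $E_\varepsilon=\int e_\varepsilon$ differs from the energy of (3.2) by a constant. Let
$$D_\varepsilon=\int d_\varepsilon+\|\psi_\varepsilon\|^2_{L^2(r>1)}.$$
By (3.1),
$$
\|\nabla y\|^2+\|y/(r+\varepsilon)\|^2\lesssim D_\varepsilon,\qquad\|\psi_\varepsilon\|^2_{H^1(r>\rho)}\le C_\rho(1+D_\varepsilon). \tag{3.3}
$$
For fixed $\varepsilon$, the quantity $D_\varepsilon$ controls the $H^1$ norm.

**Lemma 3.3.** *For $\varepsilon\le\rho\le\infty$,*
$$\int_{B_\rho}e_\varepsilon\ge c\int_{B_\rho}d_\varepsilon-C\int_{B_\rho}|y|^{p+1},$$
*with $C=0$ if $\sigma=1$.*

**Proof.** Put $a=|v|-1$. The case $\sigma=1$ follows from $W\ge ca^2$. Let $\sigma=-1$. We have $|\nabla a|\le|\nabla v|$ and $W\le(\frac{p-1}2+\eta)a^2+C_\eta|a|^{p+1}$. Expanding $\int U^2(\partial_ra-\nu a/r)^2\ge0$ gives
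$$
\int_{\varepsilon<r<\rho}U^2|\nabla a|^2\ge\nu^2\int_{\varepsilon<r<\rho}\frac{U^2a^2}{r^2}-\frac\nu\varepsilon\int_{r=\varepsilon}U^2a^2 .
$$
Now $U^{p+1}=|\mu|U^2/r^2$, and (H) says that $(p-1)|\mu|<\nu^2$. This proves the inequality on the annulus, up to the boundary term. By the rescaled trace inequality, that term is at most
$$\tfrac14\int_{B_\varepsilon}U_\varepsilon^2|\nabla a|^2+C\int_{B_\varepsilon}U_\varepsilon^{p+1}a^2 .$$
It is absorbed by $\int_{B_\varepsilon}e_\varepsilon$ if $K$ is large. ∎

**Proposition 3.4.** *Let $\varepsilon\to0$. Suppose that $D_\varepsilon$ is bounded on a compact interval $I\ni0$ and that $\psi_\varepsilon(0)$ converges outside the origin. Then a subsequence converges outside the origin, uniformly on $I$, to a solution $\psi$. It satisfies $E(\psi(t))\le\limsup E_\varepsilon$.*

**Proof.** Lemma 2.3 gives the convergence. Lower semicontinuity and Lemma 2.1 a) show that $\psi(t)$ is bounded in $\mathcal X$.

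If $\nu<2$, then (3.3) gives $\int_{B_\rho}\big||\psi_\varepsilon|^2-U_\varepsilon^2\big|\lesssim\rho^{2-\nu}$ for $\varepsilon\le\rho\le1$. So the conserved quantity $\int(|\psi_\varepsilon|^2-U_\varepsilon^2\mathbf 1_{B_1})$ tends to $M(\psi(t))$ for every $t$. Hence $M$ is constant.

Finally, Lemma 3.3, (2.1) and (3.3) give $\int_{B_\rho}e_\varepsilon\ge-C\rho^{\kappa(p+1)}$. On $r>\rho$ the gradient term is lower semicontinuous and the potential term converges. Let $\varepsilon\to0$, and then $\rho\to0$. ∎

**Proof of Theorem 3.1, part 1).** Take $\psi_\varepsilon(0)=U_\varepsilon\psi_0/U\in H^1$. These data converge to $\psi_0$ outside the origin. Since $U_\varepsilon\lesssim U$, dominated convergence gives $E_\varepsilon\to E(\psi_0)$.

Suppose that $D_\varepsilon\le A$ up to time $t$, and that $\varepsilon\ll\rho$. Apply Lemma 3.3 on $\mathbb R^n$. Estimate $\int|y|^{p+1}$ by (2.1) inside $B_\rho$, and by its initial value and (2.4) outside. This gives
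$$
D_\varepsilon(t)\le C_0+C\rho^{\kappa(p+1)}A^{\frac{p+1}2}+C(\rho,A)|t|^{\kappa'},
$$
where $C_0\ge D_\varepsilon(0)$ depends only on a bound for $[\psi_0]$. Choose $A=2C_0$, then $\rho$ small, then $T$ small. By continuity, $D_\varepsilon\le A$ on $[-T,T]$. Proposition 3.4 yields a solution with
$$
E(\psi(t))\le E(\psi_0). \qquad ∎\tag{3.4}
$$

### 3.2. Unconditional uniqueness

Let $\psi=\zeta U+w$ and $\tilde\psi=\tilde\zeta U+\tilde w$ be solutions on $[0,T]$ with the same datum and with $[\psi],[\tilde\psi]\le A$. We may assume $\zeta(0)=1$. By iteration and time reversal, it suffices to prove that they agree on $[0,T/2]$ when $T$ is small in terms of $A$.

Let $\chi_T\in C_c^\infty(-T,T)$ equal $1$ on $[0,T/2]$, and put $\varphi=e^{-\gamma t}\chi_T$. Define
$$
z=\varphi(w-\tilde w),\qquad\xi=\varphi(\zeta-\tilde\zeta),
$$
both extended by zero outside $[0,T]$, and
$$\mathcal N=\|z/r\|_{2,2}+\|z\|_{2,p+1}+|\xi|_\gamma .$$
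If $\nu\ge2$, then $\xi=0$. If $\nu<2$, then $|\xi|_\gamma<\infty$ by Lemmas 2.4 and 2.5; here and below the phases and the functions $Z$ are continued as constants in $t$ outside $[0,T]$. So $\mathcal N$ is finite.

We denote by $\delta$ any quantity that can be made arbitrarily small by choosing, in this order, $\eta$ small, $T$ small and $\gamma$ large. We write $\mathfrak r=C(A,T)e^{-\gamma T/2}$. By Lemma 2.4, $|\zeta-1|+|\tilde\zeta-1|\le\delta$.

*Step 1: the source.* By (2.7),
$$
i(\partial_t+\gamma)(\xi U+z)=Lz+g,\qquad g=f+ie^{-\gamma t}\chi_T'\,(\psi-\tilde\psi), \tag{3.5}
$$
where $f=\varphi\big(\mathcal G(\zeta,w)-\mathcal G(\tilde\zeta,\tilde w)\big)-F'(U)z$. From (2.3) and the identity $\mathcal G(\zeta,w)=\zeta\mathcal G(1,\bar\zeta w)$ we get
$$
|f|\le\eta\frac{|z|}{r^2}+C_\eta(|w|+|\tilde w|)^{p-1}|z|+C|\xi|\Big(\frac{|\tilde w|}{r^2}+|\tilde w|^p\Big).
$$
Apply Proposition 2.7, placing the terms with $r^{-2}$ in $g^a$ and the other two in $g^b$. The last term of $g$ is supported in $t\ge T/2$, and $\psi-\tilde\psi$ is bounded in $r^{-1}L^2+L^2$. Therefore
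$$
\|r^{-1}\mathcal Kg\|_{2,2}+\|\mathcal Kg\|_{q,p+1}\le\delta\mathcal N+\mathfrak r. \tag{3.6}
$$
If $\nu\ge2$, then $z=\mathcal Kg$, so $\mathcal N\le\delta\mathcal N+\mathfrak r$ and we go to Step 5. In Steps 2–4 we assume $\nu<2$.

*Step 2: the real part of $\xi$.* Since $|\zeta|=|\tilde\zeta|$, we have $\xi_1=\operatorname{Re}(\bar a\xi)$ with $a=1-\frac12(\zeta+\tilde\zeta)$. Lemma 2.5 gives
$$
|\xi_1|_\gamma\lesssim\big(\|a\|_\infty+C_A\gamma^{-\nu/2}\big)|\xi|_\gamma\le\delta\mathcal N. \tag{3.7}
$$

*Step 3: the flux.* Let $\beta(t)$ be real with $\hat\beta\in C_c^\infty$, and define $b$ by $\hat b=\hat\beta(\tau)\chi(|\lambda|^{1/2}x)$. This is an admissible weight in (2.5), and it is supported in $B_1$. Put
$$\mathcal B=r^2|(\partial_t-\gamma)b|+r|\partial_rb|+r^2|\Delta b| .$$
Each of the three functions inside the absolute values, multiplied by its power of $r$, has Fourier transform $\hat\beta\,c(\tau)\,k(|\lambda|^{1/2}r)$. Here $|c|=1$, and $k$ is smooth, compactly supported and $O(s^2)$ as $s\to0$. Plancherel's theorem and the inequality $\sup|G|^2\le2\int|G||\partial_rG|\,dr$ give
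$$
\|U\mathcal B/r\|_{2,2}\lesssim|\beta|_\gamma,\qquad\|\mathcal B\|_{2,\infty}\lesssim\|\beta\|_{L^2}\le\gamma^{-\nu/2}|\beta|_\gamma. \tag{3.8}
$$
Since $|b|\le\int_0^1|\partial_rb|\,dr\lesssim\|U\mathcal B/r\|$, we also have $\|b\|_{2,\infty}\lesssim|\beta|_\gamma$.

Subtract the identities (2.5) for $\psi$ and $\tilde\psi$, multiply by $\varphi$, and integrate over $[0,T]$. This gives
$$
\iint\varphi\Big[(\partial_t-\gamma)b\,(\varrho-\tilde\varrho)+2\nabla b\cdot(j-\tilde j)\Big]=O(\mathfrak r|\beta|_\gamma). \tag{3.9}
$$
In $B_1$ we have
$$
\varrho=2U\operatorname{Re}(\bar\zeta w)+|w|^2,\qquad j=U^2\nabla\operatorname{Im}(\bar\zeta w/U)+\operatorname{Im}\bar w\nabla w .
$$
Also $\int U^2\nabla b\cdot\nabla(u/U)=\int u\,L_-(bU)$ and $|L_-(bU)|\lesssim U\mathcal B/r^2$. So the part of (3.9) that is linear in $z$, with the phases frozen at $1$, equals
$$2\iint z_1(\partial_t-\gamma)(bU)+z_2L_-(bU)=-2\int\overline{\hat\beta}\;\mathfrak F_\lambda(\hat z)\,d\tau .$$
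In the remaining terms, integrate by parts the one containing $\nabla z$. They are then bounded by a constant times
$$
\iint\frac{\mathcal B}{r^2}\Big[U\big(|\zeta-1||z|+|\xi||\tilde w|\big)+|z|\big(|w|+|\tilde w|+r|\nabla w|+r|\nabla\tilde w|\big)\Big].
$$
Use the first bound of (3.8) for the terms containing $U$, and the second for the others. The result is at most $\delta\mathcal N|\beta|_\gamma$. By duality,
$$
\big\||\lambda|^{-\nu/2}\mathfrak F_\lambda(\hat z)\big\|_{L^2_\tau}\le\delta\mathcal N+\mathfrak r. \tag{3.10}
$$

*Step 4: the imaginary part of $\xi$.* For a.e. $\tau$, the pair $u=\hat z+\hat\xi\,(U-\phi_\lambda)$ belongs to $\mathcal H^2$. By (3.5) it solves $\mathcal A(\lambda)u=-\hat g+\hat\xi_1h^1_\lambda+\hat\xi_2h^2_\lambda$. Hence
$$
\hat z=\widehat{\mathcal Kg}+\hat\xi_1Y^1_\lambda+\hat\xi_2Y^2_\lambda. \tag{3.11}
$$
Apply $\mathfrak F_\lambda$ to (3.11). Proposition 2.8, together with (2.9), (3.6), (3.7) and (3.10), gives $|\xi|_\gamma\le\delta\mathcal N+\mathfrak r$.

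Identity (3.11) also says that $z=\mathcal Kg-\mathcal Kh-l$, where $\hat h=\sum_j\hat\xi_jh^j_\lambda$ and $\hat l=\hat\xi\,(U-\phi_\lambda)$. By (2.9),
$$\|rh\|_{2,2}+\|l\|_{L^2\dot{\mathcal H}}\lesssim|\xi|_\gamma .$$
Since $l=\xi U$ for $r\ge1$, (2.1) also gives $\|l\|_{2,p+1}\lesssim|\xi|_\gamma$. Now apply Proposition 2.7 to $h$, and recall that $z$ is supported in $[0,T]$. We obtain $\mathcal N\le\delta\mathcal N+\mathfrak r$.

*Step 5: conclusion.* Fix $\eta$ and $T$ so that $\delta\le\frac12$ for all large $\gamma$. Then $\mathcal N\le C(A,T)e^{-\gamma T/2}$. Letting $\gamma\to\infty$ shows that $w=\tilde w$ and $\zeta=\tilde\zeta$ on $[0,T/2]$. This proves part 2). ∎

### 3.3. Conservation of energy, continuous dependence and blow-up alternative

By uniqueness, (3.4) holds from every initial time and in both time directions. So $E$ is conserved. Then (2.4) and Lemma 2.1 b) give continuity in $\mathcal X$. This proves part 3).

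Let $\psi_0^k\to\psi_0$ in $\mathcal X$. By part 1), the solutions are uniformly bounded on a common interval. By Lemmas 2.3 and 2.1 b), every subsequence has a further subsequence converging outside the origin, uniformly in time, to a solution. By uniqueness this solution is $\psi$.

If $t_k\to t$, then $\psi^k(t_k)\to\psi(t)$ outside the origin, and $E(\psi^k(t_k))=E(\psi_0^k)\to E(\psi(t))$. Lemma 2.1 b) gives convergence in $\mathcal X$, which is therefore uniform in time. Finitely many repetitions prove part 4). Part 5) follows from parts 1) and 2). ∎

## 4. Global well posedness and singular solitons

In this section $\sigma=1$ and $1<p<\frac n{n-2}$.

### 4.1. Global existence

**Theorem 4.1.** *For every $\psi_0\in\mathcal X$ the solution is global, and $\|w(t)\|^2_{\dot{\mathcal H}}\lesssim E(\psi_0)$ for all $t$.*

**Proof.** The bound follows from conservation of energy, from $W\ge c(|v|-1)^2$, and from Lemma 2.1 a). Identity (2.5) with $b=1-\chi$ then shows that $\|\psi\|^2_{L^2(r>1)}$ grows at most linearly. Now apply the blow-up alternative. ∎

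### 4.2. The zero range limit

**Theorem 4.2.** *Let $V$ be real, bounded and compactly supported, and suppose that $-\Delta+V$ has a negative eigenvalue. Let $\psi_\varepsilon\in C(\mathbb R;H^1)$ solve (3.2) with $\sigma_\varepsilon\equiv1$, and let $H_\varepsilon$ be the usual energy of that equation. Assume that, as $\varepsilon\to0$,*
$$H_\varepsilon(\psi_\varepsilon(0))\le\inf_{H^1}H_\varepsilon+C\qquad\text{and}\qquad\psi_\varepsilon(0)\to\psi_0\ \text{ outside the origin}.$$
*Then $\psi_0\in\mathcal X$, and $\psi_\varepsilon(t)$ converges outside the origin, locally uniformly in $t$, to the solution of Theorem 4.1. Every $\psi_0\in\mathcal X$ arises in this way.*

**Proof.** We first construct $U_\sharp$. A small multiple of the positive ground state of $-\Delta+V$ is a subsolution of $-\Delta u+Vu+u^p=0$. For suitable large constants, $\min(C_1,C_2U)$ is a supersolution lying above it. So there is a positive solution $U_\sharp$ between them.

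Outside a large ball, $cU$ is a subsolution for every $c\le1$. The comparison principle gives $U_\sharp\gtrsim(1+r)^{-m}$, and elliptic estimates give the gradient bound in (3.1).

Any limit $v$ of $U_\varepsilon/U$ as $\varepsilon\to0$ is bounded above and below by positive constants. It solves the dilation invariant equation
$$\operatorname{div}(U^2\nabla v)=U^{p+1}(v^p-v).$$
A limit of dilates of $v$ attains $\sup v$, so the maximum principle gives $\sup v\le1$. In the same way $\inf v\ge1$. This proves (3.1).

We have $E_\varepsilon\ge0$, and $E_\varepsilon(\chi(\cdot/R)U_\varepsilon)\to0$ as $R\to\infty$. Hence $E_\varepsilon=H_\varepsilon-\inf H_\varepsilon$, and $E_\varepsilon$ is bounded. As in Theorem 4.1, $D_\varepsilon$ is bounded on compact time intervals. Proposition 3.4 and uniqueness give the convergence of the whole family. For the last statement, take $\psi_\varepsilon(0)=U_\varepsilon\psi_0/U$. ∎

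### 4.3. Stability of singular solitons

The condition $\nu<2$ means $p>\frac{n+6}{n+2}$. For $n=2$ it is $p>2$.

**Theorem 4.3.** *Let $\nu<2$ and $\omega>0$. The minimizers of $E+\frac\omega2M$ on $\mathcal X$ are the functions $e^{i\alpha}Q_\omega$, where $Q_\omega$ is positive, radial, and solves $-\Delta Q_\omega+\omega Q_\omega+Q_\omega^p=0$ away from the origin. The solution $e^{i\omega t}Q_\omega$ is orbitally stable: if $\psi_0$ is sufficiently close to $Q_\omega$ in $\mathcal X$, then $\psi(t)$ stays as close as we wish to $\{e^{i\alpha}Q_\omega\}$ for all $t\in\mathbb R$.*

**Proof.** We follow the scheme of Cazenave and Lions [7]. We have
$$E\gtrsim\|w\|^2_{\dot{\mathcal H}},\qquad M\ge\|\psi\|^2_{L^2(r>1)}-C\|w\|_{\dot{\mathcal H}},$$
so minimizing sequences are bounded. Along a weakly convergent subsequence, the part of $M$ in $B_1$ converges, while $E$ and $\|\psi\|_{L^2(r>1)}$ are lower semicontinuous. So the limit is a minimizer, and these two quantities converge. By Lemma 2.1 b), the subsequence converges in $\mathcal X$.

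If $\psi$ is a minimizer, so is $|\psi|$. It solves the stationary equation and is positive by the maximum principle. On nonnegative functions, the functional is strictly convex in $|\psi|^2$. Hence $|\psi|=Q_\omega$ is unique, and therefore radial. The equality $|\nabla v|=|\nabla|v||$ forces the phase of $\psi$ to be constant.

The functional is continuous on $\mathcal X$ and conserved by the flow. If stability failed, we would obtain a minimizing sequence staying away from the set of minimizers, which is impossible. ∎

## 5. Ill posedness above the threshold

**Theorem 5.1.** *Let $\sigma=-1$ and $p_*<p<\frac{n+2}{n-2}$. The set of $\psi_0\in\mathcal X$ for which a solution exists on some interval $[0,T]$, $T>0$, is meagre in $\mathcal X$.*

Here $\nu_+^2<0$. We first construct a growing mode.

**Lemma 5.2.** *The system $L_+\Phi_1=-\Phi_2$, $L_-\Phi_2=\Phi_1$ has a nonzero real radial solution on $r>0$, exponentially decaying at infinity, such that*
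$$|\Phi_1|+r|\partial_r\Phi_1|\lesssim r^{-\frac{n-2}2},\qquad\Phi_2-\beta\chi U\in\mathcal H\quad\text{for some }\beta\in\mathbb R.$$
*If $\nu<2$, then $\int U\Phi_1=0$. If $\nu\ge2$, then $\beta=0$.*

**Proof.** We use Levinson's theorem [9, Ch. 3, Theorem 8.1]: an integrable perturbation of a constant coefficient system with distinct exponents has a basis of solutions asymptotic to the unperturbed ones.

At infinity, $r^{(n-1)/2}\Phi$ solves an $O(r^{-2})$ perturbation of a system whose exponents satisfy $k^4=-1$. So the exponentially decaying solutions form a space of dimension two.

Near the origin, put $r=e^s$ and $\Psi=r^{(n-2)/2}\Phi$. Then
$$
\Psi_1''=\nu_+^2\Psi_1+e^{2s}\Psi_2,\qquad\Psi_2''=\nu^2\Psi_2-e^{2s}\Psi_1,
$$
with exponents $\pm\nu$ and $\pm i|\nu_+|$ as $s\to-\infty$.

If $\nu<2$, every solution is $O(e^{-\nu s})$, so the first equation shows that $\Psi_1$ and $\Psi_1'$ are bounded. Then $U\Phi_1$ is integrable, and we impose the linear condition $\int U\Phi_1=0$. If $\nu\ge2$, we impose instead that the $e^{-\nu s}$ component vanish, so that the solution is bounded.

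In either case a nonzero solution remains. The second equation shows that $\Psi_2$ is a multiple of $e^{-\nu s}$ plus a term that decays exponentially together with its derivative. ∎

**Proof of Theorem 5.1.** Let $\mathcal X_{T,A}$ be the set of data having a solution on $[0,T]$ with $[\psi]\le A$. It is closed by Lemmas 2.3 and 2.1 b). It suffices to show that its interior is empty.

Suppose that $\psi_0$ is an interior point; we may assume that its phase is $1$. Choose $u^0\in C_c^\infty(\mathbb R^n\setminus\{0\})$, with small $\dot{\mathcal H}$ norm, such that
$$\int u^0_1\Phi_2+u^0_2\Phi_1\ne0 .$$
For small $s>0$, the datum $\psi_0+s^{-(n-2)/2}u^0(x/s)$ belongs to $\mathcal X_{T,A}$. Let $\psi_s$ be a corresponding solution, and write
$$
s^m\psi_s(s^2t,sx)=\big(1+s^\nu\xi^s(t)\big)U+s^\nu u^s(t,x),\qquad0\le t\le T/s^2 .
$$
Then $\|u^s(t)\|_{\dot{\mathcal H}}\le A$, and $u^s(0)\rightharpoonup u^0$ as $s\to0$. By Lemma 2.4, the functions $\xi^s$ are equicontinuous and vanish at $t=0$; they vanish identically if $\nu\ge2$. Moreover $\operatorname{Re}\xi^s=-\frac12s^\nu|\xi^s|^2\to0$.

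By (2.3) and (2.7), a subsequence converges, weakly for each $t\ge0$, to a pair $(i\vartheta,u)$. Here $\vartheta$ is real, $u$ is bounded in $\dot{\mathcal H}$, $u(0)=u^0$, and away from the origin
$$
\partial_tu_1=L_-u_2,\qquad\partial_t(u_2+\vartheta U)=-L_+u_1 .
$$
If $\nu<2$, we can also pass to the limit in (2.5) with $b=\chi$, after dividing by $s^\nu$. This gives
$$\frac d{dt}\int u_1\chi U=\int u_2L_-(\chi U).$$
Combine this with the first equation tested against $\Phi_2-\beta\chi U$. For every $\nu$ we obtain
$$\frac d{dt}\int u_1\Phi_2=\int u_2\Phi_1 .$$

Now test the second equation against $\eta_R\Phi_1$, where $\eta_R$ is a smooth function of $R^{-1}\log r$ that vanishes for $r<e^{-2R}$ and equals $1$ for $r>e^{-R}$. By Lemma 5.2, $\|r[L_+,\eta_R]\Phi_1\|\lesssim R^{-1/2}$. Let $R\to\infty$. Since either $\vartheta=0$ or $\int U\Phi_1=0$, we get
$$\frac d{dt}\int u_2\Phi_1=\int u_1\Phi_2 .$$

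So $\Xi(t)=\int u_1\Phi_2+u_2\Phi_1$ satisfies $\Xi'=\Xi$ and $\Xi(0)\neq0$. But $|\Xi(t)|\lesssim A\|r\Phi\|<\infty$ for all $t\ge0$, a contradiction. ∎
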